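\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\oX}{\overline X}
\newcommand{\tY}{\widetilde Y}
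\newcommand{\tZ}{\widetilde Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\sC}{\mathsf c}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
\newcommand{\sP}{\mathsf p}
\newcommand{\vac}{|0\rangle}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\ZPT}{\mathrm Z_{\mathrm{PT}}}
\newcommand{\ZBS}{\mathrm Z_{\mathrm{BS}}}
\newcommand{\ZGW}{\mathrm Z'_{\mathrm{GW}}}
\newcommand{\Zexc}{\mathrm Z_{\mathrm{exc}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Perf}{Perf}

\title{A boson--fermion formula for descendent curve counts via conifold transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

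\begin{abstract}
Let $X$ be the smoothing and $Y$ the small resolution in a projective conifold transition. We give a closed formula for every descendent stable pair invariant of $X$ in terms of the Bryan--Steinberg invariants of $Y$. The descendents of the vanishing cycles and of their duals turn into Schur polynomials in the descendents of the exceptional curves, by the boson--fermion correspondence. For insertions of positive degree, the formula can be written in the stable pair invariants of $Y$, and it also holds in Gromov--Witten theory. We further show that the Gromov--Witten/Pandharipande--Thomas correspondence passes from $Y$ to $X$ for arbitrary insertions, which strengthens a theorem of Lin and Wang.
\end{abstract}

\maketitle

\section{Introduction}

A curve on a smooth projective threefold can be described by a map or by a sheaf with a section. The first description leads to Gromov--Witten (GW) theory and the second to Pandharipande--Thomas (PT) theory \cite{PT09}. Following \cite{MNOP}, the two theories are expected to carry the same information. Pandharipande and Pixton \cite{PP14} constructed a universal transformation $\cD\mapsto\overline{\cD}$ of descendent insertions which makes this precise.

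\begin{conjecture}\label{conj}
Let $M$ be a smooth projective threefold, $\beta\ne0$ a curve class, and $\cD$ a product of descendents of arbitrary cohomology classes.
\begin{enumerate}[(a)]
\item\label{conjA} The series $\ZPT(M\mid\cD)_\beta$ is a rational function of $q$.
\item\label{conjB} After the substitution $-q=e^{iu}$,
\[
(-q)^{-\sC_\beta/2}\,\ZPT(M\mid\cD)_\beta=(-iu)^{\sC_\beta}\,\ZGW(M\mid\overline{\cD})_\beta .
\]
\end{enumerate}
\end{conjecture}

The notation is recalled in \S\ref{sec:curve}. The known cases include:
\begin{enumerate}[(i)]
\item toric threefolds \cite{PP14};
\item even insertions on Fano and Calabi--Yau complete intersections in products of projective spaces \cite{PP17};
\item primary insertions when $-K_M$ is nef \cite{Par23}.
\end{enumerate}
More recently, Anderson and Joyce \cite{AJ26} proved part \eqref{conjA} for superpositive curve classes. Maulik and Ranganathan \cite{MR26} proved the logarithmic correspondence without descendents for toric pairs.

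This paper concerns a conifold transition $X\nearrow Y$. Here $X$ degenerates to a threefold $\oX$ with $k$ nodes, and $\psi\colon Y\to\oX$ is a projective small resolution. The vanishing spheres $L_1,\dots,L_k$ of $X$ are thereby replaced with rational curves $C_1,\dots,C_k$. Building on \cite{LR01,LY05,HL12,LLW18}, Lin and Wang \cite{LW23} proved that Conjecture~\ref{conj} passes from $Y$ to $X$ for descendents of even classes of positive degree. Such classes can be moved away from the nodes, and a dimension count then compares the two threefolds. The count breaks down for descendents of $1$. Moreover, a class in $H^3(X)$ which pairs nontrivially with some $L_i$ has no counterpart on $Y$, and the usual degeneration formula does not apply to it.

We treat all insertions, and we compute the invariants of $X$ without assuming any conjecture. Number the nodes so that $L_1,\dots,L_\mu$ is a basis of the span of the vanishing cycles, and choose dual classes $\gamma_1,\dots,\gamma_\mu\in H^3(X)$. For a partition $\lambda=(a_1,\dots,a_m\mid b_1,\dots,b_m)$ in Frobenius notation, put $m(\lambda)=m$ and
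\begin{equation}\label{eq:F}
\sF_i(\lambda)=\prod_{j=1}^m(-1)^{b_j}\,a_j!\,b_j!\;\tau_{a_j}(L_i)\,\tau_{b_j}(\gamma_i).
\end{equation}
Let $s_\lambda[C_i]$ be the Schur function with each power sum $p_n$ replaced by $n!\,\tau_{n-1}([C_i])$.

\begin{thm}[Theorem~\ref{thm:main}]\label{mainthm}
Let $X\nearrow Y$ be a projective conifold transition, and let $\cD$ be any product of descendents of classes on $\oX$. Then
\begin{equation}\label{eq:main}
\ZPT\Big(X\Bigm|\cD\prod_{i=1}^\mu\sF_i(\lambda_i)\Big)
=\psi_*\,\frac{\ZBS\big(Y\bigm|\cD\prod_{i}s_{\lambda_i}[C_i]\big)}{\prod_{i}(v^{C_i}-1)^{m(\lambda_i)}},
\end{equation}
and this determines every descendent PT-invariant of $X$. If the classes in $\cD$ have positive degree, then $\ZBS$ may be replaced by $\ZPT/\Zexc$, and the resulting formula also holds in GW theory.

If $Y$ satisfies Conjecture~\ref{conj}, then so does $X$, with no restriction on the insertions.
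\end{thm}

Here $\ZBS$ counts the pairs of Bryan and Steinberg \cite{BS16}, $\Zexc$ is the series of the exceptional curves, and $\psi_*$ sends the Novikov variable $v^\beta$ to $v^{\psi_*\beta}$. The first two substitutions are
\[
\tau_0(L)\tau_0(\gamma)\longmapsto\frac{\tau_0(C)}{v^C-1},\qquad
\tau_1(L)\tau_0(\gamma)\longmapsto\frac{\tau_1(C)+\frac12\tau_0(C)^2}{v^C-1}.
\]

The proof has three steps. We first extend the degeneration formula to vanishing classes (Proposition~\ref{prop:wick}). They act in pairs, by operators on the cohomology of the Hilbert schemes of $\bP^1\times\bP^1$. Next, Hecke modifications by $\cO_C(-1)$ give an identity of virtual classes (Proposition~\ref{prop:hecke}), whose equivariant form disposes of the descendents of $1$. Finally, the same identity lets us evaluate the operators in terms of free fermions (Proposition~\ref{prop:key}).

The two degenerations that we use are those of \cite{LR01,HL12,LW23}. Vanishing classes were handled by other methods for target curves in \cite{OP06} and for complete intersections in \cite{ABPZ23,Obe24}. The genus zero behaviour of $Y$ at $v^{C_i}=1$ was studied in \cite{IX16,LLW18}. Our Hecke identity is in the spirit of Nekrasov's Dyson--Schwinger equations \cite{Nek16}.

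\begin{cor}[Corollaries \ref{cor:fano} and \ref{cor:rel}]\leavevmode
\begin{enumerate}[(a)]
\item Conjecture~\ref{conj} holds with all insertions for Galkin's $44$ families of Fano threefolds.
\item If $L$ is the vanishing cycle of a one-nodal degeneration of $X$ and $\gamma$ is a dual class, then the PT-insertion $a!\,b!\,\tau_a(L)\tau_b(\gamma)$, multiplied by descendents of monodromy invariant classes, gives invariants which depend only on $a+b$.
\end{enumerate}
\end{cor}

Section~\ref{sec:curve} collects the results that we quote. The main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:app} contains the applications.

\begin{notation*}
Cohomology has complex coefficients, and $\deg\delta$ is half of the real degree of $\delta$. Curve classes are taken modulo torsion, and $\sC_\beta=\int_\beta c_1(T_M)$. We write $\sP$ for the point class and $(\delta,\delta')=\int\delta\cup\delta'$. The ring of symmetric functions is $\Lambda=\bQ[p_1,p_2,\dots]$, with the conventions of \cite{Mac95}.
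\end{notation*}

\section{Gromov--Witten and Pandharipande--Thomas theories}\label{sec:curve}

\subsection{The invariants}
A \emph{descendent insertion} on $M$ is an element of the free supercommutative algebra on symbols $\tau_j(\delta)$, $j\geqslant0$, which are linear in $\delta\in H^*(M)$. On the moduli space $P_n(M,\beta)$ of stable pairs, with universal sheaf $\mathbb F$, the symbol $\tau_j(\delta)$ stands for the integral of $\ch_{j+2}(\mathbb F)\,\delta$ along $M$. It has degree $j+\deg\delta-1$. The virtual dimension is $\sC_\beta$, and
\[
\ZPT(M\mid\cD)_\beta=\sum_nq^n\int_{[P_n(M,\beta)]^{\vir}}\cD .
\]
In GW theory $\tau_j(\delta)$ is the usual descendent at a marked point. The series $\ZGW(M\mid\cD)_\beta$ counts possibly disconnected stable maps without contracted connected components, with weight $u^{2g-2}$. When the subscript $\beta$ is omitted, we sum over $\beta$ with weight $v^\beta$.

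Both theories are also defined relative to a smooth divisor $E$ \cite{Li02,LW15}. The boundary conditions are cohomology weighted partitions $\eta=\{(\eta_j,\delta_j)\}$. On the PT side they index the Nakajima basis of $H^*(\Hilb(E,|\eta|))$.

\subsection{Bryan--Steinberg pairs}
Let $\psi\colon Y\to\oX$ be a projective small resolution of nodes, and put $S_i=\cO_{C_i}(-1)$. Let $\cT$ be the category of sheaves $G$ such that $R\psi_*G$ is a sheaf of finite length. The sheaves with $R\psi_*G=0$ are the direct sums of copies of the $S_i$.

A \emph{BS pair} \cite{BS16} is a sheaf $F$ of dimension at most one with $\Hom(\cT,F)=0$, together with a section whose cokernel lies in $\cT$. We use the following foundations from \cite{Pad21}. The BS pairs with fixed $\beta$ and $\chi(F)=n$ form a proper algebraic space. Through $I=[\cO_Y\to F]$ it is open in the moduli of complexes with trivial determinant, so it has a virtual class of dimension $\sC_\beta$. Relative invariants and the degeneration formula take the same form as for stable pairs, provided that the divisor is disjoint from the $C_i$. We define $\ZBS$ in the same way as $\ZPT$.

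\begin{lemma}\label{lem:BS}
Let $F$ be a BS pair.
\begin{enumerate}[(a)]
\item A nonsplit extension $0\to F\to F'\to S_i\to0$ is a BS pair. A nonzero map $F\to S_i$ is a nonsplit surjection whose kernel is a BS pair.
\item For fixed $\chi(F)$ and $\psi_*\beta$, only finitely many classes $\beta$ occur.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R^1\psi_*F=0$, and $\psi_*F$ is a stable pair on $\oX$.

(a) Since $\psi_*F'=\psi_*F$ is pure, a subsheaf of $F'$ lying in $\cT$ is a sum of copies of the $S_j$. Such a copy would lie in $F$ or split the extension. This proves the first claim. A map $F\to S_i$ kills the section, so its image lies in $\cT$ and is $0$ or $S_i$. The kernel is a BS pair because $R\psi_*S_i=0$, and there is no splitting because $S_i\in\cT$.

(b) The stable pairs $\psi_*F$ form a bounded family. Let $F_0$ be the image of $\psi^*\psi_*F\to F$. Then $R\psi_*(F/F_0)=0$, so $F/F_0\cong\bigoplus S_i^{\oplus j_i}$. The sheaves $F_0$ are quotients of a bounded family with finitely many Hilbert polynomials, so they are bounded. Finally, $\Hom(S_i,F)=0$ gives $j_i\leqslant\dim\Ext^1(S_i,F_0)$.
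\end{proof}

\subsection{GW/PT correspondence}
The transformation of \cite{PP14} has the form
\[
\overline{\tau_{\alpha_1-1}(\delta_1)\cdots\tau_{\alpha_r-1}(\delta_r)}
=\sum_{\Pi}\pm\prod_{J\in\Pi}\sum_{\widehat\alpha}\tau_{[\widehat\alpha]}\Big(\widetilde{\mathsf K}_{\alpha_J,\widehat\alpha}\prod_{j\in J}\delta_j\Big).
\]
Here $\Pi$ runs over the set partitions of $\{1,\dots,r\}$, and the sign is the Koszul sign. The entries of $\widetilde{\mathsf K}$ are universal polynomials in the Chern classes of $M$, and $\tau_{[\widehat\alpha]}$ is a descendent of a class pushed forward along the small diagonal. The transformation is homogeneous and triangular, hence invertible. The relative version of Conjecture~\ref{conj} uses the logarithmic tangent bundle and the relative diagonal, and has an extra factor $(-iu)^{\ell(\eta)-|\eta|}$ on the right \cite[\S1]{PP17}.

\begin{thm}[{\cite[Thm.~7]{PP14}, \cite[Thms.~1 and 2]{PP17}}]\label{thm:PP}
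Conjecture~\ref{conj} holds for smooth projective toric threefolds and for the quadric threefold. Its relative version holds for the projectivization of a sum of two line bundles on a smooth projective toric surface, relative to either one or both of the two sections.
\end{thm}

In what follows, $\rZ(M\mid\cD)$ denotes either $\ZPT(M\mid\cD)$ or $\ZGW(M\mid\overline{\cD})$. With the prefactors of Conjecture~\ref{conj}, the two obey the same degeneration formula \cite[\S1]{PP17}. We suppress these prefactors when we compare the theories.

\subsection{The degeneration formulas}\label{sub:deg}
Let $W\to\Delta$ be a projective degeneration $M\leadsto M_0\cup_EM_1$ with smooth total space. We need the degeneration formulas of \cite{Li02,LW15} with marked points; see \cite{Obe24} for this formalism in both theories.

Let $W^{[r]}$ be the space of $r$ points on the expanded fibres of $W$. It is smooth and proper over $\Delta$ away from $0$, with fibre $M^r$. Its total space is smooth, and its special fibre is a proper normal crossing divisor. A stratum of that divisor distributes the points among $M_0$, a chain of nonempty bubbles, and $M_1$. The configuration in each bubble is taken modulo $\bC^*$. The following facts hold.
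\begin{enumerate}[(D1)]
\item For given $j_1,\dots,j_r$ and a curve class on $W$, there is a series $\Omega$ of cycle classes on $W^{[r]}$ such that
\[
\rZ\big(M\mid\tau_{j_1}(\delta_1)\cdots\tau_{j_r}(\delta_r)\big)=\int_{M^r}\Omega\cdot\delta_1\otimes\dots\otimes\delta_r
\quad\text{for all }\delta_1,\dots,\delta_r\in H^*(M).
\]
It is the push-forward of the virtual class of the family times the descendent integrand. Further descendents of classes on $W$ may be absorbed into $\Omega$.
\item The restriction of $\Omega$ to a closed stratum is obtained by contracting, over the boundary conditions, the analogous classes of $M_0/E$, of one rubber for each bubble, and of $M_1/E$. This is the splitting formula, applied at each double locus.
\item A rubber invariant equals the invariant of the rigid $\bP^1$-bundle, relative to both sections, in which one insertion has been multiplied by the class of a section. This is the rigidification lemma \cite{MP06,Obe24}.
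\end{enumerate}

\section{Main Theorem}\label{sec:proof}

\begin{defn}
A \emph{nodal degeneration} is a flat projective morphism $\fX\to\Delta$ from a smooth fourfold to a small disc, whose only singular fibre $\oX=\fX_0$ has $k$ ordinary double points. Together with a projective small resolution $\psi\colon Y\to\oX$, it is a \emph{projective conifold transition} $X\nearrow Y$ from the general fibre $X$.
\end{defn}

Classes in $H^*(\oX)=H^*(\fX)$ restrict to $X$ and pull back to $Y$. We identify $H_2(X)$ with $H_2(\oX)$. Let $L_i\in H^3(X)$ be the class of the $i$-th vanishing sphere. Assume that $L_1,\dots,L_\mu$ is a basis of the span of the $L_i$, and choose $\gamma_j$ with $(L_i,\gamma_j)=\delta_{ij}$ for $i,j\leqslant\mu$. Put
\[
\Zexc=\prod_{i=1}^k\prod_{n\geqslant1}\big(1-(-q)^nv^{C_i}\big)^n .
\]
Its coefficients in $v$ are rational in $q$, so it may also be read as a series in $u$.

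\begin{thm}\label{thm:main}
Let $\cD$ be a product of descendents of classes in $H^*(\oX)$, and let $\lambda_1,\dots,\lambda_\mu$ be partitions, possibly empty.
\begin{enumerate}[(a)]
\item\label{mainA} Formula \eqref{eq:main} holds. For each power of $q$ and each class in $H_2(X)$, its numerator is a polynomial in $v$ divisible by its denominator.
\item\label{mainB} If the classes in $\cD$ have positive degree, then in both theories
\[
\rZ\Big(X\Bigm|\cD\prod_i\sF_i(\lambda_i)\Big)=\psi_*\,\frac{\rZ\big(Y\bigm|\cD\prod_is_{\lambda_i}[C_i]\big)}{\Zexc\cdot\prod_i(v^{C_i}-1)^{m(\lambda_i)}} .
\]
\item\label{mainC} If Conjecture~\ref{conj}\eqref{conjA} holds for $Y$, then it holds for $X$ with arbitrary insertions.
\item\label{mainD} If both parts of Conjecture~\ref{conj} hold for $Y$, then both hold for $X$ with arbitrary insertions.
\end{enumerate}
\end{thm}

Lemma~\ref{lem:all} will show that the insertions in \eqref{mainA} account for the whole descendent theory of $X$.

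\subsection{Two simple degenerations}
Let $\tY$ be the blow-up of $\oX$ at the nodes, with exceptional divisors $E_i$, and let $\phi\colon\tY\to Y$ be the natural map. As in \cite{LW23}, we use the semistable reduction $\cX$ of $\fX$ and the deformation of $Y$ to the normal cone of the $C_i$:
\[
X\leadsto\tY\cup\bigsqcup_iQ,\qquad Y\leadsto\tY\cup\bigsqcup_iP .
\]
Here $Q$ is the quadric threefold, and $P$ is the projective completion of $\cO_C(-1)^{\oplus2}$ over $C=\bP^1$. Both are glued along $E=C\times\bP^1$. If $h_1,h_2$ are the point classes of the two factors, then $E$ has normal class $h=h_1+h_2$ in both. Also $c_1(Q)=3[E]$ and $c_1(P)=3[E]$.

The \emph{tube} is $R=\bP(\cO_E(h)\oplus\cO_E)$. Its sections $E_0$ and $E_\infty$ have normal classes $-h$ and $h$. Let $D$ be the pull-back of the point class of $C$ to $P$ or $R$. Let $\ell$ be the push-forward of $h_2-h_1$ from a copy of $E$. Then
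\begin{equation}\label{eq:ell}
\ell=[C]\ \text{ on }P,\qquad \ell=0\ \text{ on }Q .
\end{equation}

Fix a large integer $N$, and introduce the formal insertions
\[
\bs=\sum_{a=0}^Ns_a\,a!\,\tau_a(D),\qquad \bt=\sum_{j=0}^Nt_j\,\tau_j(1).
\]
Put $s(y)=\sum s_ay^a$ and $v=e^{s_0}$. Thus $s_0$ weights a class $\beta$ by $v^{D\cdot\beta}$.

Let $\cF=\bigoplus_dH_*(\Hilb(E,d))$. Summing relative invariants over all curve classes, we obtain three vectors in the completion of $\cF$:
\[
w_Q=\ZPT(Q/E\mid e^{\bt}),\qquad w_P=\ZPT(P/E\mid e^{\bs+\bt}),\qquad w=\ZBS(P/E\mid e^{\bs+\bt}).
\]
For an insertion $\xi$ on $R$, we likewise obtain an operator
\[
\sR(\xi)=\ZPT(R/E_0\cup E_\infty\mid \xi\,e^{\bs+\bt}),
\]
which takes the boundary condition at $E_0$ to the one at $E_\infty$. Whenever $Q$ or $X$ is involved, we set $\bs=0$.

The operator $\sR(1)$ is idempotent by degeneration, and it is the identity at $\bs=\bt=0$. Hence $\sR(1)=\mathrm{id}$. The class $\ell$ can be specialized to any component of a chain of tubes. Therefore
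\begin{equation}\label{eq:action}
p_n\longmapsto\sR\big(n!\,\tau_{n-1}(\ell)\big)
\end{equation}
defines an action of $\Lambda$ on $\cF$, depending on $\bs$ and $\bt$. On $w$ and $w_P$ it inserts descendents of $[C]$. By \eqref{eq:ell}, $p_nw_Q=0$.

Give the vector dual to the boundary condition $\eta$ the \emph{index} $\sum_j(2\eta_j+1-\deg\delta_j)$. Only the vacuum $\vac$ has index zero. The virtual dimension formula shows that an insertion of degree $e$ on $Q$, $P$ or $R$ raises the index by $e$. In particular,
\begin{equation}\label{eq:vac}
w_Q=w=\vac,\qquad w_P=\prod_{n\geqslant1}\big(1-(-q)^nv\big)^n\,\vac\qquad\text{if }\bt=0\text{ and }s_1=\dots=s_N=0 .
\end{equation}
Here we used the PT series of the local curve \cite{PT09}, and the fact that a BS pair with $\psi_*\beta=0$ has $F=0$.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}[(a)]
\item\label{locA} Each relative series of $Q/E$ or $P/E$ with insertion $\xi e^{\bs+\bt}$, $\xi\in\Lambda$, is a finite linear combination of absolute series with further descendents supported on $E$. The coefficients lie in $\bQ(q)[v][\![s_1,\dots,s_N,\bt]\!]$. They are the same for $Q$ (at $\bs=0$), for stable pairs on $P$, and for BS pairs on $P$.
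\item\label{locB} The vectors $w_Q,w_P$ and the operators $\sR(\xi)$ have coefficients rational in $q$, and they agree with their GW counterparts under $-q=e^{iu}$.
\item\label{locC} Set $s_1=\dots=s_N=0$. Every vector in $\cF$ has the form $\sR(\xi)w_P$, where $\xi$ is a power series in $\bt$ whose coefficients are polynomials over $\bQ(q)(\!(v)\!)$ in the $\tau_j(\ell)$ and $\tau_j(\sP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the inversion arguments of \cite{MP06,HLR08,PP17}.

(a) Degenerate to the normal cone of $E$, and put the further descendents on $E_\infty\subset R$. A curve class on $R$ satisfies $E_0\cdot\beta\leqslant E_\infty\cdot\beta$, with equality only for multiples of the fibre. For $d$ times the fibre, the first nonempty moduli space of $R/E_0$ is $\Hilb(E,d)$. The descendents restrict to its tautological classes, which generate its cohomology ring \cite{LQW02}. So suitable polynomials in the descendents give a block triangular system, whose diagonal blocks are invertible. The entries are rational in $q$ by Theorem~\ref{thm:PP}.

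(b) This follows from Theorem~\ref{thm:PP} and the inversion in (a).

(c) It is enough to treat $\bt=0$, since we can then solve order by order. The monomials $\xi$ and the boundary conditions $\eta$ both form free commutative monoids, with one generator of index $1$ and two of each index $\geqslant2$. We must show that the resulting square matrix in each index is nondegenerate. By (b) and the invertibility of the bar, we may use ordinary GW descendents of $[C]$ and $\sP$ on $P/E$.

Set $v=0$, so that all curves lie in fibres of $P\to C$. Each connected component has a relative point. It therefore has an insertion, because indices are positive. Multiply the entry for $(\xi,\eta)$ by $u^{\ell(\xi)+\ell(\eta)}$, where $\ell(\cdot)$ counts factors, and put $u=0$. Only unions of genus zero curves with one insertion and one relative point remain. The matrix is now a symmetric power of the one-point matrix. The latter is triangular for the filtration by powers of $D$. Its diagonal entries are the invariants $\langle\tau_{2d-1-j}(\sP)\mid(d,h^j)\rangle_0$ of $\bP^2$ relative to a line, for $j=0,1$. They are nonzero by \cite[\S7]{HLR08}.
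\end{proof}

Let $\cD$ be a product of descendents of classes of positive degree on $\oX$. These classes vanish on $Q$, $P$ and $R$. Descendents of $1$ will be supplied by $e^{\bt}$. Fix $\beta\in H_2(X)$ and define a linear form on $\cF^{\otimes k}$ by
\[
\omega_v=\sum_{\psi_*\phi_*\tilde\beta=\beta}v^{\phi_*\tilde\beta}\;\rZ\big(\tY/\textstyle\bigsqcup E_i\mid\cD e^{\bt}\big)_{\tilde\beta}.
\]
Let $\omega$ be the same sum without the factors $v^{\phi_*\tilde\beta}$. The sums are finite. Indeed, $E_i\cdot\tilde\beta\geqslant0$, and $H-\sum E_i$ is ample on $\tY$ if $H$ is sufficiently ample on $\oX$. A subscript $i$ on an operator means that it acts on the $i$-th factor.

\begin{lemma}\label{lem:kill}
At $\bs=0$, the linear form $\omega(\,\cdot\otimes w_Q^{\otimes(k-\mu)})$ on $\cF^{\otimes\mu}$ vanishes on the image of $(p_n)_i$ for all $n\geqslant1$ and $i\leqslant\mu$.
\end{lemma}

\begin{proof}
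Remove the Milnor fibres from a cycle representing $\gamma_i$. What remains is a chain in $\tY$ whose boundary gives a relation $\ell_i+\sum_{j>\mu}c_j\ell_j=0$, where $\ell_j$ is supported on $E_j$. By degeneration, composing $\omega$ with $(p_n)_j$ inserts $n!\,\tau_{n-1}(\ell_j)$ on $\tY$. Now use $p_nw_Q=0$.
\end{proof}

\subsection{Vanishing classes}

\begin{prop}\label{prop:wick}
Let $i_1,\dots,i_m$ be nodes, not necessarily distinct, and let $\gamma^1,\dots,\gamma^m\in H^3(X)$ be arbitrary. In both theories,
\begin{multline*}
\rZ\Big(X\Bigm|\cD e^{\bt}\prod_{j=1}^m\tau_{a_j}(L_{i_j})\tau_{b_j}(\gamma^j)\Big)_\beta\\
=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\prod_{j=1}^m(L_{i_j},\gamma^{\sigma(j)})\cdot
\omega\Big(\prod_{j=1}^m\sR\big(\tau_{a_j}(D)\tau_{b_{\sigma(j)}}(\ell)\big)_{i_j}\,w_Q^{\otimes k}\Big).
\end{multline*}
If some of the factors $\tau_{b_j}(\gamma^j)$ are omitted, then the left side vanishes.
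\end{prop}

\begin{proof}
Let $m'\leqslant m$ be the number of classes $\gamma^j$, which we may assume integral, and put $r=m+m'$. Absorb $\cD e^{\bt}$ into the class $\Omega$ of (D1). We represent the other insertions by a cycle in $X^r$, and find its limit in $\cX^{[r]}$.

Near a node, the fibre $\cX_t$ is the hypersurface $\det A=t^2$ in a ball of $2\times2$ matrices. The surface $E$ consists of the matrices of rank one up to scale. Take $t>0$ and rational numbers $0<c_1<\dots<c_m<1$. Represent $L_{i_j}$ by the sphere
\[
\{U\cdot\operatorname{diag}(t^{c_j},t^{2-c_j}):U\in SU(2)\}.
\]
The positive definite Hermitian matrices form a disc, which meets this sphere transversally in one point. The disc generates the third homology of the Milnor fibre relative to its boundary. So we can represent $\gamma^j$ by a subanalytic cycle which is a multiple of this disc in each Milnor fibre. Let $\Gamma_t\subset\cX_t^r$ be the product of all these cycles. As $t\to0$, it tends to a homologous cycle $\Gamma_0$ of real dimension $3r$ in the special fibre of $\cX^{[r]}$.

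A point with $t\ll|A|\ll1$ tends to a bubble. Two such points tend to the same bubble exactly when their norms are comparable. Thus the $m$ points on the spheres tend to $m$ distinct bubbles. The interior of a bubble is a union of $k$ cones of matrices of rank one. In such a cone, a point on a sphere ranges over
\[
\{(z,0):z\in\bC^2,\ |z|=1\},
\]
which is preserved by $S^1\subset\bC^*$. A point on a disc ranges over $\{zz^*:z\ne0\}$, which is preserved by $\bR_{>0}$. Configurations in a bubble are taken modulo $\bC^*$. Hence the limit set has dimension less than $3r$ in any stratum where some bubble lacks one of the two kinds of points.

It follows that $\Gamma_0=0$ if $m'<m$. If $m'=m$, then $\Gamma_0$ lies in the closed strata with $m$ bubbles, where the $j$-th bubble contains the points of $L_{i_j}$ and $\gamma^{\sigma(j)}$ for some $\sigma\in\mathfrak S_m$. Since $\bC^*=S^1\times\bR_{>0}$, the limit in this bubble sweeps out once all configurations over $\Sigma\times\Sigma'$. Here $\Sigma$ is a ruling of $E_{i_j}$, and $\Sigma'$ is the sum of the spheres $\{[zz^*]\}\subset E_i$ with multiplicities $(L_i,\gamma^{\sigma(j)})$.

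After transposing the matrices if necessary, $\Sigma$ is dual to $h_1$. The sphere $\{[zz^*]\}$ is dual to $\pm(h_2-h_1)$. To fix the sign, take $m=1$ and intersect with the diagonal. The result must be $(L,\gamma)$, and $\int_Eh_1(h_2-h_1)=1$, so the sign is $+$. For general $m$, reordering the odd-dimensional factors contributes $\sgn(\sigma)$.

Now apply (D2), and rigidify each rubber by (D3) at the point of $\gamma^{\sigma(j)}$. The two insertions become $\tau_{a_j}(D)$ on the tube $i_j$ and $\tau_{b_{\sigma(j)}}(\ell)$ on the tube $i$. The other tubes give $\sR(1)=\mathrm{id}$. The terms with $i\ne i_j$ vanish, since $a!\,\sR(\tau_a(D))=\partial_{s_a}\sR(1)=0$.
\end{proof}

In the limit mixed Hodge structure of $\fX$, the group $H^j(X)$ is pure for $j\ne3$. On $H^3(X)$, the subspace $W_2$ is spanned by the $L_i$, and $W_3=W_2^\perp$ is the image of $H^3(\oX)$; see \cite{PS08}. Deligne's splitting of the weight filtration therefore gives
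\begin{equation}\label{eq:split}
H^*(X)=\mathbb H\oplus\langle L_1,\dots,L_\mu\rangle\oplus\langle\gamma_1,\dots,\gamma_\mu\rangle .
\end{equation}
Here $\mathbb H$ is the part whose weight equals its real degree, and it comes from $H^*(\oX)$. The dual classes $\gamma_i$ are chosen in weight $4$.

\begin{lemma}\label{lem:all}
In either theory, a monomial in descendents of classes of $\mathbb H$, of the $L_i$ and of the $\gamma_i$ in \eqref{eq:split} has vanishing invariants unless it is a multiple of some $\cD\prod_i\sF_i(\lambda_i)$, with the classes of $\cD$ in $\mathbb H$.
\end{lemma}

\begin{proof}
Apply (D1) to all the insertions. The cycle classes in $\Omega$ are monodromy invariant and are Hodge classes on every smooth fibre. So they are Hodge classes in the limit. Deligne's splitting is functorial and compatible with tensor products. Hence the total weight of the inserted classes must equal their total real degree. This means that the $L_i$ occur as often, in total, as the $\gamma_i$. By Proposition~\ref{prop:wick}, the same then holds for each $i$. These descendents anticommute, so their indices are distinct and can be put in decreasing order.
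\end{proof}

\subsection{Hecke modifications}
Write $C=\bP(V_1)$, with normal bundle $\cO_C(-1)\otimes V_2$. The maximal torus $T$ of $SL(V_1)\times SL(V_2)$ acts on $P$ and on $Q\subset\bP(V_1\otimes V_2\oplus\bC)$. Let $\pm\epsilon_i$ be its weights on $V_i$. The canonical bundle $\omega_P$ is equivariantly trivial on $P\setminus E$.

Put $S=\cO_C(-1)$, and let $B$ be the union of the moduli spaces of BS pairs on $P$. Since $\RHom(S,\cO_P)=0$, we have on $B$ the perfect complex
\[
K=\RHom(S,F)=\RHom(S,I[1]).
\]
It has rank $0$ and amplitude $[1,3]$. By Riemann--Roch,
\begin{equation}\label{eq:ch}
\ch(S)=\kappa_1\,[C],\qquad \ch(K)=\kappa_2\sum_{j\geqslant0}\tau_j([C]).
\end{equation}
The factors $\kappa_1,\kappa_2$ are a priori even power series in $D|_C$ and $\epsilon_2$ with constant term $1$. Since $D^2=\epsilon_1^2$, they are scalars. Nonequivariantly they equal $1$. Thus $p_n$ in \eqref{eq:action} is the $n$-th power sum of the Chern roots of $K$.

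Let $H$ be the moduli space of nonsplit extensions
\[
0\to F\to F'\to U\otimes S\to0,
\]
where $F$ is a BS pair and $U$ is a line. Put $x=c_1(U)$. By Lemma~\ref{lem:BS}(a), the maps $\pi,\pi'\colon H\to B$ which record $F$ and $F'$ are projective, with fibres $\bP\Ext^1(S,F)$ and $\bP\Hom(F',S)$. They preserve $\chi$ and $E\cdot\beta$.

\begin{prop}\label{prop:hecke}
The space $H$ has a $T$-equivariant virtual class, and for all $n\geqslant0$,
\begin{equation}\label{eq:hecke}
(-1)^nc_{n+1}(K)\cap[B]^{\vir}=\pi_*\big(x^n\cap[H]^{\vir}\big)-\pi'_*\big(x^n\cap[H]^{\vir}\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the universal case.} Let $Z$ be the scheme of complexes $K^1\xrightarrow{d_1}K^2\xrightarrow{d_2}K^3$ on spaces of dimensions $r_1$, $r_1+r_3$ and $r_3$. It is cut out by $r_1r_3$ equations in an affine space. The stratum with $h^1=i$ and $h^3=j$ has codimension $r_1r_3+i^2+ij+j^2$ in that space. So $Z$ is an integral complete intersection.

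Let $Z_+\to Z$ parametrize lines $U\subset\ker d_1$. It is cut out by $(r_1-1)r_3$ equations in a vector bundle over $\bP(K^1)$. The same count shows that $Z_+$ is an integral local complete intersection of dimension $\dim Z-1$. Dually, let $Z_-\to Z$ parametrize one-dimensional quotients $U$ of $\operatorname{coker}d_2$. We claim that \eqref{eq:hecke} holds for the fundamental classes of $Z$, $Z_+$ and $Z_-$, equivariantly for $G=\prod GL(K^i)$.

Kempf's resolution $\tZ\to Z$ \cite{Kem75} parametrizes subspaces $K'$ of dimension $r_1$ with $\operatorname{im}d_1\subset K'\subset\ker d_2$. Put $K''=K^2/K'$. On $\tZ$ we have
\[
c(K)=c(K'-K^1)\,c(K''-K^3).
\]
The maps $K^1\to K'$ and $K''\to K^3$ are independent generic square matrices. Let $\tZ_+$, $\tZ_-$ and $\tZ_{+-}$ be the smooth varieties over $\tZ$ obtained by choosing a line in the kernel of the first, a quotient line of the cokernel of the second, or both. By the projective bundle formula, $x^n\cap[\tZ_+]$ pushes forward to $(-1)^nc_{n+1}(K'-K^1)$. Likewise $x^n\cap[\tZ_-]$ pushes forward to $-(-1)^nc_{n+1}(K''-K^3)$. The maps $\tZ_\pm\to Z_\pm$ are birational, so these two terms give the right side of \eqref{eq:hecke}.

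Each remaining term of $c_{n+1}(K)$ is the push-forward of $[\tZ_{+-}]$ capped with a class from $Z_+\times_ZZ_-$. The general fibre of $\tZ_{+-}$ over its image there is $\bP(\ker d_2/\operatorname{im}d_1)=\bP^1$. So these terms push forward to zero on $Z$, and the claim follows.

\emph{Step 2: transversality.} Let $\mathbf B$ be the derived enhancement of $B$ as a moduli space of complexes with trivial determinant \cite{STV15}. We show that the map $K\colon\mathbf B\to\Perf$ to the derived stack of perfect complexes is quasi-smooth. Its tangent map is $\RHom(I,I)_0[1]\to\RHom(K,K)[1]$, and both sides have cohomology in degrees $\leqslant1$. As $H^{>0}(\cO_P)=0$, we need the surjectivity of
\[
\Ext^2(I,I)\to\Hom\big(\Ext^1(S,F),\Ext^3(S,F)\big).
\]
Put $A=\Ext^3(S,F)=\Hom(F,S)^\vee$. By Lemma~\ref{lem:BS}(a), applied repeatedly, the map $F\to A\otimes S$ is surjective and its kernel is a BS pair. We obtain a triangle $I_0\to I\to A\otimes S[-1]$. The Serre dual of the map above is the induced map
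\[
\Hom\big(A\otimes S[-1],I\otimes\omega_P[1]\big)\to\Hom\big(I,I\otimes\omega_P[1]\big).
\]
Its kernel is a quotient of $\Hom(I_0,I\otimes\omega_P)$. We have $\Hom(I_0,\omega_P)=H^0(\omega_P)=0$. We also have
\[
\Hom(I_0,F\otimes\omega_P[-1])=\Hom(\mathcal H^1(I_0),F\otimes\omega_P)=0,
\]
because $\mathcal H^1(I_0)\in\cT$. The triangle $F[-1]\to I\to\cO_P$ now gives $\Hom(I_0,I\otimes\omega_P)=0$, as required.

\emph{Step 3: pull-back.} Let $\mathbf H$ be the derived moduli space of triangles $I\to I'\to U\otimes S[-1]$ which enhances $H$. Such a triangle is specified by $I$ and a nowhere zero map $U\to K(I)[1]$. It is also specified by $I'$ and a nowhere zero map $K(I')[3]\to U$, by Serre duality. Hence both $\pi$ and $\pi'$ are derived base changes of stacks over $\Perf$. Along the smooth map $\cZ=[Z/G]\to\Perf$, these stacks pull back to $[Z_+/G]$ and $[Z_-/G]$, because the equations in Step~1 cut out the expected dimension. By Step~2, $\mathbf H$ is quasi-smooth. This defines $[H]^{\vir}$.

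On each connected component of $B$, the complex $K$ has a global equivariant presentation by three vector bundles. To obtain it, resolve $S$ by sums of very negative line bundles and truncate. Take $\cZ$ with the ranks of this presentation, and put $\mathbf B'=\mathbf B\times_{\Perf}\cZ$. Virtual pull-back along the quasi-smooth map $\mathbf B'\to\cZ$ preserves fundamental classes and commutes with proper push-forward \cite{Kha19}. So Step~1 gives the pull-back of \eqref{eq:hecke} to $\mathbf B'$. The map $\mathbf B'\to\mathbf B$ is smooth, and the presentation is a section of its classical truncation. Pull-back along this map is therefore injective on homology, and \eqref{eq:hecke} follows.
\end{proof}

Let $\se\colon\bQ[y]\to\Lambda$ be the linear map $y^n\mapsto(-1)^ne_{n+1}$, where $e_n$ is the elementary symmetric function. We expand $1/s(y)$ in $\bQ[s_0^{\pm1},y][\![s_1,\dots,s_N]\!]$. A vector is called \emph{regular} if it involves no negative power of $s_0$. By Lemmas~\ref{lem:BS}(b) and \ref{lem:local}\eqref{locA}, each coefficient of $w$ in $q,s_1,\dots,s_N,\bt$ is a polynomial in $v$. So the substitution $v=e^{s_0}$ is legitimate, and $w$ is regular.

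\begin{cor}\label{cor:ward}\leavevmode
\begin{enumerate}[(a)]
\item\label{wardA} For every $f\in\bQ[y]$, the vector $\se(f/s)\,w$ is regular.
\item\label{wardB} At $\bs=0$ we have $w=w_Q$, for all $\bt$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:ch}, passing from $F$ to $F'$ changes $\sum_j\tau_j(\delta)$ by $\kappa_1e^x\int_C\delta$. This is zero if $\delta=1$ or if $\delta$ is supported on $E$. It is also zero for $\delta=[C]$, because $[C]|_C$ is the scalar $\kappa=\epsilon_1^2-\epsilon_2^2$.

(a) Nonequivariantly, $\bs$ changes by $s(x)$. Let $\xi$ be a product of descendents supported on $E$. Then \eqref{eq:hecke} gives
\[
\int_{[B]^{\vir}}\se(f/s)\,\xi e^{\bs+\bt}=\int_{[H]^{\vir}}f(x)\,\frac{1-e^{s(x)}}{s(x)}\;\pi^*\big(\xi e^{\bs+\bt}\big)
\]
for each value of $\chi$ and of $E\cdot\beta$. The right side is regular. Apply Lemma~\ref{lem:local}\eqref{locA}.

(b) By Lemma~\ref{lem:local}\eqref{locA}, it suffices to compare the absolute PT-invariants of $Q$ with the BS-invariants of $P$ at $v=1$, for descendents of $1$ and of classes supported on $E$. We do so equivariantly. If no descendent of $1$ occurs, then degeneration to the normal cone of $E$ shows that the two agree. Indeed, \eqref{eq:vac} remains true equivariantly, since an integrand of degree less than the virtual dimension has integral zero.

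Next, $h_i^2=\epsilon_i^2$ gives $\ell|_E=(h_1+h_2)(h_2-h_1)=-\kappa$. All fixed points of $Q$ lie in $E$, and those of $P$ lie in $E\cup C$. So the equivariant form of \eqref{eq:ell} is
\[
\kappa\cdot1=-\ell\ \text{ on }Q,\qquad \kappa\cdot1=[C]-\ell\ \text{ on }P .
\]
Use these identities to eliminate the descendents of $1$. It remains to see that every term on $P$ with a factor $\tau_j([C])$ vanishes at $v=1$. By \eqref{eq:ch}, such a term is a combination of integrals of $c_{n+1}(K)\,\xi$, with $n\geqslant0$ and $\pi^*\xi=\pi'^*\xi$. These vanish by \eqref{eq:hecke}.
\end{proof}

\subsection{The boson--fermion correspondence}

\begin{prop}\label{prop:key}
Let $\lambda=(a_1,\dots,a_m\mid b_1,\dots,b_m)$. At $s_1=\dots=s_N=0$, the vector $s_\lambda w$ is divisible by $(v-1)^m$. At $\bs=0$,
\begin{equation}\label{eq:key}
\prod_{j=1}^m(-1)^{b_j}a_j!\,b_j!\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\prod_{j=1}^m\sR\big(\tau_{a_j}(D)\tau_{b_{\sigma(j)}}(\ell)\big)\,w
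\;\equiv\;\frac{s_\lambda w}{(v-1)^m}\bigg|_{v=1}
\end{equation}
modulo the images of the operators $p_n$, $n\geqslant1$.
\end{prop}

\begin{proof}
Take the exterior algebra on symbols $\theta_a,\bar\theta_b$ with $a,b\geqslant0$. Let $\cN_m$ be the span of the monomials with $m$ symbols of each kind, and put $\cN=\bigoplus\cN_m$. Write $\bar\theta(f)=\sum f_b\bar\theta_b$ for $f=\sum f_by^b$. The boson--fermion correspondence is the linear isomorphism
\[
\mathsf b\colon\cN\to\Lambda,\qquad\prod_j\theta_{a_j}\bar\theta_{b_j}\longmapsto(-1)^{\sum b_j}s_{(a\mid b)}.
\]
By the Murnaghan--Nakayama rule, multiplication by $p_n$ corresponds to $\partial_n+\sum_{a+b=n-1}\theta_a\bar\theta_b$. Here $\partial_n$ is the derivation with $\partial_n\theta_a=\theta_{a+n}$ and $\partial_n\bar\theta_b=-\bar\theta_{b+n}$.

Let $\rho$ be the algebra map which fixes each $\theta_a$ and sends $\bar\theta(f)$ to $\bar\theta(f/s)$. Define $\iota(\xi)=\mathsf b(\rho\xi)\,w$ for $\xi\in\cN[s_0,\dots,s_N]$. Since $\rho$ commutes with $\partial_n$,
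\begin{equation}\label{eq:inter}
p_n\,\iota=\iota\,p_n',\qquad\text{where}\quad p_n'=\partial_n+\sum_{a+b=n-1}\theta_a\,\bar\theta\big(y^bs(y)\big).
\end{equation}
The operators $p_n'$ commute, being conjugate to the multiplications by $p_n$.

\emph{Step 1: all values of $\iota$ are regular.} Let $V$ be the Vandermonde determinant in $m$ variables. The dual Jacobi--Trudi formula gives
\[
\iota\big(\theta_0\cdots\theta_{m-1}\,\bar\theta(f_1)\cdots\bar\theta(f_m)\big)
=\pm\,\se^{\otimes m}\Big(V(y_1,\dots,y_m)\prod_i\frac{f_i(y_i)}{s(y_i)}\Big)\,w,
\]
where $\se^{\otimes m}$ sends $\prod y_i^{n_i}$ to $\prod\se(y^{n_i})$. Over $\bQ[s_0,s_1^{\pm1}][\![s_2,\dots,s_N]\!]$ we have
\[
V(y_1,\dots,y_m)=V\big(s(y_1),\dots,s(y_m)\big)\prod_{i<j}\big(s_1+s_2(y_i+y_j)+\cdots\big)^{-1}.
\]
Each term of the determinant $V(s(y_1),\dots,s(y_m))$ is divisible by all but one of the $s(y_i)$. So our vector is a combination of vectors $\xi\,\se(f/s)\,w$ with $\xi\in\Lambda$, and the coefficients involve no negative power of $s_0$. It is regular by Corollary~\ref{cor:ward}\eqref{wardA}.

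Define the \emph{excess} of $\prod_{j=1}^m\theta_{a_j}\bar\theta_{b_j}$ as $\sum a_j-\binom m2$. We have just treated excess zero. The part of $p'_n$ which replaces $\theta_a$ by $\theta_{a+n}$ raises the excess by $n$. The other parts raise it by less. The alternating polynomials are generated from $V$ by the power sums. Hence a monomial of positive excess is a combination of elements $p'_n\xi$ and $\xi'$, where $\xi$ and $\xi'$ have smaller excess. Regularity follows from \eqref{eq:inter} by induction.

At $s_1=\dots=s_N=0$ we have
\begin{equation}\label{eq:iota}
\iota\Big(\prod_j\theta_{a_j}\bar\theta_{b_j}\Big)=(-1)^{\sum b_j}\,s_0^{-m}\,s_\lambda w .
\end{equation}
This proves the divisibility.

\emph{Step 2: passing to $\cN$.} Adjoin odd variables $\zeta_1,\dots,\zeta_m$, and put
\[
\sd=\sum_j\zeta_j\,\frac{p_{b_j+1}}{b_j+1},\qquad \sd'=\sum_j\zeta_j\,\frac{p'_{b_j+1}}{b_j+1}.
\]
Then $\sd^2=0$, $\sd'^2=0$ and $\sd\iota=\iota\sd'$. Differentiate these identities with respect to $s_a$ at $\bs=0$, and denote the derivatives by a subscript $a$. We find that $\sd_a$ anticommutes with $\sd$, that $\sd'_a$ anticommutes with $\sd'$, and that
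\[
\sd_a\iota-\iota\sd'_a=\iota_a\sd'-\sd\iota_a .
\]
So $\iota$ intertwines the maps induced by $\sd'_a$ and $\sd_a$ on cohomology. At $\bs=0$ the element $1\in\cN$ is a cocycle, and $\iota(1)=w$. Therefore
\[
\sd_{a_1}\cdots\sd_{a_m}w\equiv\iota\big(\sd'_{a_1}\cdots\sd'_{a_m}1\big)\pmod{\operatorname{im}\sd}.
\]
By \eqref{eq:action}, the derivative of $p_{b+1}/(b+1)$ with respect to $s_a$ is $a!\,b!\,\sR(\tau_a(D)\tau_b(\ell))$. The derivative of $p'_{b+1}$ is multiplication by $g_{a,b}=\sum_{c=0}^b\theta_c\bar\theta_{a+b-c}$. Taking the coefficient of $\zeta_1\cdots\zeta_m$, we see that the left side of \eqref{eq:key} is congruent to
\[
\prod_j\frac{(-1)^{b_j}}{b_j+1}\cdot\iota\big(\det(g_{a_i,b_j})\big).
\]
At $\bs=0$ we have $p'_n=\partial_n$. In view of \eqref{eq:iota}, it remains to prove
\begin{equation}\label{eq:bez}
\det(g_{a_i,b_j})\equiv\prod_j(b_j+1)\,\theta_{a_j}\bar\theta_{b_j}\pmod{\textstyle\sum_n\partial_n\cN_m}.
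\end{equation}

\emph{Step 3: proof of \eqref{eq:bez}.} Send $\prod\theta_{a_j}\bar\theta_{b_j}$ to $\det(x_i^{a_j})\det(y_i^{b_j})$. This identifies $\cN_m$ with the polynomials which are alternating in $x_1,\dots,x_m$ and in $y_1,\dots,y_m$. They form a free module of rank one over the polynomials symmetric in each set, and $\partial_n$ is multiplication by $p_n(x)-p_n(y)$. Hence
\begin{equation}\label{eq:diag}
\textstyle\sum_n\partial_n\cN_m\text{ is the kernel of the substitution }y=x .
\end{equation}
Put $H_b(x,y)=\sum_{c=0}^bx^cy^{b-c}$. Then $\det(g_{a_i,b_j})$ corresponds to
\[
\sum_{\sigma,\sigma'\in\mathfrak S_m}\sgn(\sigma\sigma')\prod_iy_{\sigma'(i)}^{a_i}\cdot\det\big(H_{b_j}(x_{\sigma(i)},y_{\sigma'(i)})\big).
\]
Set $y=x$. For every $b$,
\[
\sum_i(x_{\sigma(i)}-x_{\sigma'(i)})\,H_b(x_{\sigma(i)},x_{\sigma'(i)})=\sum_i\big(x_{\sigma(i)}^{b+1}-x_{\sigma'(i)}^{b+1}\big)=0.
\]
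So the determinant vanishes when $\sigma\ne\sigma'$. Since $H_b(x,x)=(b+1)x^b$, the terms with $\sigma=\sigma'$ add up to $\prod(b_j+1)\det(x_i^{a_j})\det(x_i^{b_j})$. This proves \eqref{eq:bez}.
\end{proof}

\subsection{The transition formula and the GW/PT correspondence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As above, we write the insertions from $\oX$ as $\cD e^{\bt}$, with $\cD$ in positive degree, and fix $\beta\in H_2(X)$. Let $u_\lambda$ be the right side of \eqref{eq:key}.

\eqref{mainA} Since $(L_i,\gamma_j)=\delta_{ij}$, the sum in Proposition~\ref{prop:wick} factors over the nodes $i\leqslant\mu$. By Corollary~\ref{cor:ward}\eqref{wardB}, each factor is the left side of \eqref{eq:key}. Proposition~\ref{prop:key} and Lemma~\ref{lem:kill} give
\begin{equation}\label{eq:X}
\ZPT\Big(X\Bigm|\cD e^{\bt}\prod_i\sF_i(\lambda_i)\Big)_\beta=\omega\big(u_{\lambda_1}\otimes\dots\otimes u_{\lambda_\mu}\otimes w_Q^{\otimes(k-\mu)}\big).
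\end{equation}
On the other hand, apply the degeneration formula to $Y$. The part of the numerator of \eqref{eq:main} which lies over $\beta$ is
\begin{equation}\label{eq:Y}
\omega_v\big(s_{\lambda_1}w\otimes\dots\otimes s_{\lambda_\mu}w\otimes w^{\otimes(k-\mu)}\big),
\end{equation}
where $s_1=\dots=s_N=0$ and $v=v^{C_i}$ in the $i$-th factor. By Proposition~\ref{prop:key}, it is divisible by $\prod(v^{C_i}-1)^{m(\lambda_i)}$. The map $\psi_*$ sets each $v^{C_i}$ equal to $1$. By Corollary~\ref{cor:ward}\eqref{wardB}, it takes the quotient to $v^\beta$ times \eqref{eq:X}.

\eqref{mainB} Now $\bt=0$. By \eqref{eq:vac}, replacing $w$ with $w_P$ multiplies \eqref{eq:Y} by $\Zexc$. This proves the PT statement.

By \eqref{eq:vac} and Lemma~\ref{lem:local}\eqref{locB}, both sides of \eqref{eq:key} are now defined over $\bQ(q)$, and they have index $|\lambda|$. The congruence says that a finite linear system over $\bQ(q)$ has a solution over $\bQ(\!(q)\!)$. So it has a solution over $\bQ(q)$, and we may substitute $-q=e^{iu}$. Thus Proposition~\ref{prop:key} holds for the GW operators and the vector $\vac$. Proposition~\ref{prop:wick} and Lemma~\ref{lem:kill} hold in both theories, so the proof of \eqref{mainA} applies in GW theory.

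\eqref{mainC} and \eqref{mainD} Fix boundary conditions $\eta^1,\dots,\eta^k$ for $\tY$. By Lemma~\ref{lem:local}\eqref{locC}, there are insertions $\xi_i$ such that $\sR(\xi_i)w_P$ is the vector which imposes $\eta^i$. Read $\xi_i$ as an insertion on $Y$, by replacing $\ell$ with $[C_i]$ and $v$ with $v^{C_i}$. The degeneration formula gives
\[
\rZ\Big(Y\Bigm|\cD e^{\bt}\prod_i\xi_i\Big)=\sum_{\tilde\beta}v^{\phi_*\tilde\beta}\;\rZ\big(\tY/\textstyle\bigsqcup E_i\mid\cD e^{\bt}\mid\eta^1,\dots,\eta^k\big)_{\tilde\beta}.
\]
By Lemma~\ref{lem:local}\eqref{locB}, this holds in both theories with the same $\xi_i$. A class $\tilde\beta$ is determined by $\phi_*\tilde\beta$ and the numbers $|\eta^i|$. Extract the coefficient of a monomial in $v$ and $\bt$. Each relative series of $\tY$ then becomes a finite $\bQ(q)$-linear combination of absolute series of $Y$, and the combination is the same in the two theories.

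Substitute this into Proposition~\ref{prop:wick}. Its other ingredients are rational and agree in the two theories, by Lemma~\ref{lem:local}\eqref{locB}. Together with Lemma~\ref{lem:all}, this writes every descendent series of $X$ as a finite $\bC(q)$-linear combination of descendent series of $Y$, in the same way in both theories. Both statements follow.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Fano threefolds via small toric degenerations}
Galkin \cite{Gal18} showed that $44$ families of non-toric Fano threefolds admit a conifold transition to a toric threefold; the list is reproduced in \cite[\S4]{LW23}. Some of them have odd cohomology, for instance the intersection of two quadrics in $\bP^5$. Theorems~\ref{thm:PP} and \ref{thm:main} give the following.

\begin{cor}\label{cor:fano}
Every Fano threefold in Galkin's list satisfies Conjecture~\ref{conj} for all insertions, including descendents of $1$ and of odd classes.
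\end{cor}

For insertions of positive degree, Theorem~\ref{thm:main}\eqref{mainB} also expresses the invariants of these threefolds in closed form through toric invariants.

\subsection{Relations among descendents of vanishing classes}
Formula \eqref{eq:X} involves only $\tY$ and the local pieces. It is therefore valid when $\oX$ has no projective small resolution, as is typical for a singular member of a Lefschetz pencil.

\begin{cor}\label{cor:rel}
Let $X$ be the general fibre of any nodal degeneration, and let $\cD$ be a product of descendents of classes on $\oX$. Then $\ZPT(X\mid\cD\prod_i\sF_i(\lambda_i))_\beta$ depends on each $\lambda_i=(a\mid b)$, with $m(\lambda_i)=m$ fixed, only through the symmetric polynomial
\[
(-1)^{\sum b_j}\det(x_l^{a_j})\det(x_l^{b_j})\in\bQ[x_1,\dots,x_m],
\]
and the dependence is linear. In particular,
\[
\ZPT\big(X\mid\cD\,\tau_a(L_i)\tau_b(\gamma_i)\big)_\beta=\binom{a+b}{a}\,\ZPT\big(X\mid\cD\,\tau_{a+b}(L_i)\tau_0(\gamma_i)\big)_\beta .
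\]
\end{cor}

\begin{proof}
By \eqref{eq:X} and \eqref{eq:iota}, the series is a linear function of $(-1)^{\sum b_j}\prod\theta_{a_j}\bar\theta_{b_j}\in\cN_m$. By \eqref{eq:inter} and Lemma~\ref{lem:kill}, this function vanishes on $\partial_n\cN_m$. Now apply \eqref{eq:diag}.
\end{proof}

\begin{example}
Let a smooth curve $\Gamma\subset\bP^3$ degenerate, with smooth total space, to two smooth curves $\Gamma_1,\Gamma_2$ which meet in $k\geqslant2$ nodes. Let $X$ be the blow-up along $\Gamma$. Let $Y$ be the blow-up along $\Gamma_1$ and then along $\Gamma_2$. Then $X\nearrow Y$. The exceptional fibres $f_1,f_2$ of $Y$ satisfy $f_1=f_2+C_1$, and they lie over the exceptional fibre $f$ of $X$.

We compare the coefficients of $qv^f$ in Theorem~\ref{thm:main}\eqref{mainB} for the insertion $\tau_0(L_1)\tau_0(\gamma_1)$. We have $P_1(X,f)=\Gamma$, and $\tau_0$ identifies $H^3(X)$ with $H^1(\Gamma)$, reversing the sign of the pairing. So the left side is $-1$. On $Y$, the surfaces swept out by $f_1$ and $f_2$ have degrees $-1$ and $1$ on $C_1$. So the right side is
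\[
\psi_*\frac{v^{f_2}-v^{f_1}}{v^{C_1}-1}=-v^f,
\]
as it should be.
\end{example}

\subsection{Concluding remark}
Formula \eqref{eq:main} covers every insertion on the PT side. On the GW side, our closed formula does not include descendents of $1$. For these, the proof of Theorem~\ref{thm:main}\eqref{mainD} still reconstructs the invariants of $X$ from those of $Y$ without any hypothesis, but it requires the matrix inversion in Lemma~\ref{lem:local}\eqref{locC}.

Stable pairs on $X$ specialize to stable pairs on $\oX$, and BS pairs on $Y$ push forward to them. When all the $\lambda_i$ are empty, \eqref{eq:main} suggests an identity of cycles.

\begin{qst}
Is the specialization of $[P_n(X,\beta)]^{\vir}$ to $P_n(\oX,\beta)$ equal to the sum of the push-forwards of the virtual classes of BS pairs on $Y$, over all curve classes above $\beta$?
\end{qst}

\end{document}
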